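# Short words of infinite order: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that if a finite set $S\subset \mathrm{GL}_n(\mathbb C)$ generates an infinite group, then some word in $S$ of length at most $128^{n^2}$ has infinite order. Two field automorphisms turn the torsion hypothesis into one polynomial identity of bounded degree, and linear algebra extends that identity to the whole group. We also show that for $n=2$ the optimal length is $4$.

## 1. Introduction

Throughout, $S\subset\mathrm{GL}_n(\mathbb C)$ is finite, $G=\langle S\rangle$, and $B_k$ is the set of products of at most $k$ elements of $S\cup S^{-1}$, including the empty product $1$. We write $[a,b]=aba^{-1}b^{-1}$.

**Theorem 1.** *Let $\ell=128^{n^2}$. If every element of $B_\ell$ has finite order, then $G$ is finite.*

This contains the main theorem of Whang [W, Theorem 1.1], which asserts that some bound $\ell(|S|,n)$ exists. It also contains the reformulation [W, Theorem 1.3]: for every finitely generated group $\Gamma$ there is a finite set $L\subset\Gamma$ such that a representation $\Gamma\to\mathrm{GL}_n(\mathbb C)$ has finite image exactly when it sends $L$ to torsion elements. Take $L$ to be the ball of radius $\ell$ for any finite generating set.

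### Previous results

Bartholdi and de Cornulier [BC] raised the question and showed that no bound works in all dimensions. I know of three routes to the answer.

* **Breuillard** [B] proved the existence of a bound depending only on $n$, over every field. In characteristic zero he deduces it from his height gap theorem. The proof of that theorem uses Bilu's equidistribution theorem, Zhang's theorem on small points of tori, and estimates in semisimple groups over local fields.
* **Chen, Hurtado and Lee** [CHL] gave a much shorter proof of the height gap theorem. It uses heights, Thom's almost laws, Borel's theorem on word maps, escape from subvarieties, and inequalities for the joint spectral radius. The height gap concerns non-virtually-solvable groups over $\overline{\mathbb Q}$, so the other cases need further arguments.
* **Whang** [W] gave a nonconstructive proof with a bound depending on $n$ and $|S|$. It uses Laurent's theorem on torsion points of subvarieties of tori, Procesi's theorem on matrix invariants, and theorems of Bass, Schur and Jordan.

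### What is new

The main contribution is the proof. Finite order is not a polynomial condition of bounded degree on a matrix $g$. We show that it does imply such a condition on the triple $(g,\sigma g,\tau g)$, for suitable field automorphisms $\sigma,\tau$. A counting argument shows that this condition in turn forces the eigenvalues to be roots of unity.

These two observations (Steps 1 and 3 below) replace Laurent's theorem and the height gap theorem. The proof needs no heights, valuations, algebraic groups or invariant theory. It does not assume Schur's theorem on torsion linear groups, which it reproves.

Independence of $|S|$ is due to Breuillard. The closed-form bound appears to be new, as does the following sharp form of [W, Theorem 1.4], where the radius is $3|S|$.

**Theorem 2.** *If $n=2$ and every element of $B_4$ has finite order, then $G$ is finite. This fails with $B_3$ in place of $B_4$.*

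### Borrowed ideas and tools

Using Galois automorphisms that act as power maps is a familiar method for studying torsion points [L, BS]. Hrushovski [H] combines two automorphisms to handle torsion of all orders. Step 2 is the linear-algebra proof of the escape lemma of Eskin, Mozes and Oh [EMO]; see [BDH] and [BB, §3]. Step 4 is classical in nature, and its commutator argument also appears in [W, Proposition 2.4]. All four steps are proved in full.

Besides basic Galois theory, we use two textbook facts.

**(B) Burnside.** *An irreducible subgroup of $\mathrm{GL}_d(\mathbb C)$ with only finitely many traces is finite.*

Indeed, by Burnside's theorem on matrix algebras, such a group contains a basis $h_1,\dots,h_{d^2}$ of $M_d(\mathbb C)$, and each element $h$ is determined by the numbers $\operatorname{tr}(hh_i)$.

**(J) Jordan.** *A finite subgroup of $\mathrm{GL}_n(\mathbb C)$ has an abelian subgroup of index at most $25^{n^2}$.*

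The constant is that of [M]. The appendix recalls the short classical proof.

## 2. Proof of Theorem 1

The case $n=1$ is trivial, so let $n\ge2$. Choose $N\geq 1$ such that $g^N=1$ for all $g\in B_\ell$.

### Step 1. A polynomial identity holds on $B_\ell$

The entries of the matrices in $S$ and the $N$th roots of unity form a finite set. They therefore lie in a finite Galois extension $K\subset\mathbb C$ of a purely transcendental extension $F$ of $\mathbb Q$ (possibly $F=\mathbb Q$). Thus $G\subset \mathrm{GL}_n(K)$. We let $\operatorname{Gal}(K/F)$ act on matrices entrywise.

Let $q$ be the largest odd divisor of $N$. The integers $2+q$ and $2-q$ are odd and prime to $q$, hence prime to $N$. The $N$th cyclotomic polynomial is irreducible over $\mathbb Q$, hence over $F$. So there are $\sigma,\tau\in\operatorname{Gal}(K/F)$ acting on the $N$th roots of unity by the powers $2+q$ and $2-q$ respectively. Then
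$$
\sigma(\zeta)\,\tau(\zeta)=\zeta^4\qquad\text{whenever }\zeta^N=1.
$$

For $n\times n$ matrices $x,y,z$, define the matrix
$$
P(x,y,z)=\chi_{y\otimes z}(x^4),
$$
where $\chi_{y\otimes z}(T)$ is the characteristic polynomial of $y\otimes z$. The roots of $\chi_{y\otimes z}$ are the products of an eigenvalue of $y$ with an eigenvalue of $z$. Its coefficient of $T^{n^2-i}$ has degree $2i$ in the entries of $y$ and $z$. So the entries of $P$ are integer polynomials of degree at most $4n^2$ in $3n^2$ variables.

Let $g\in B_\ell$. If $\zeta$ is an eigenvalue of $g$, then $\sigma(\zeta)$ and $\tau(\zeta)$ are eigenvalues of $\sigma g$ and $\tau g$. Hence $\zeta^4$ is a root of $\chi_{\sigma g\otimes\tau g}$. Since $g$ is diagonalizable,
$$
P(g,\sigma g,\tau g)=0. \tag{1}
$$

### Step 2. The identity holds on all of $G$

The map $\rho(g)=(g,\sigma g,\tau g)$ is a homomorphism $G\to\mathrm{GL}_n(\mathbb C)^3$. Let $V_k$ be the space of polynomials on $M_n(\mathbb C)^3$ of degree at most $4n^2$ that vanish on $\rho(B_k)$. Then
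$$
V_0\supseteq V_1\supseteq\cdots,\qquad \dim V_0\le\binom{7n^2}{3n^2}<2^{7n^2}=\ell,
$$
so $V_k=V_{k+1}$ for some $k<\ell$.

For every $i$, a polynomial $f$ lies in $V_{i+1}$ if and only if the polynomials $u\mapsto f(\rho(s)u)$, for $s\in B_1$, all lie in $V_i$. Hence $V_i=V_{i+1}$ implies $V_{i+1}=V_{i+2}$. The chain is therefore constant from $V_k$ on, and every polynomial in $V_\ell$ vanishes on $\rho(G)$. By Step 1 this applies to the entries of $P$. So (1) holds for all $g\in G$.

### Step 3. Only finitely many eigenvalues occur in $G$

Fix $g\in G$, and let $X\subset\mathbb C^\times$ be the set of all eigenvalues of the matrices $\alpha g$, for $\alpha\in\operatorname{Gal}(K/F)$. It has at most $m=n[K:F]$ elements. Applying $\alpha$ to (1) gives
$$
P(\alpha g,\alpha\sigma g,\alpha\tau g)=0.
$$
Evaluate this matrix on an eigenvector of $\alpha g$ with eigenvalue $\lambda$. We find that $\lambda^4$ is a root of $\chi_{\alpha\sigma g\otimes\alpha\tau g}$. Thus *the fourth power of each element of $X$ is a product of two elements of $X$.*

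Consequently, a product of elements of $X$ can be shortened whenever some factor occurs four times. Every such product therefore equals one in which each factor occurs at most three times, so these products take at most $4^m$ values. In particular, each $\lambda\in X$ has at most $4^m$ distinct positive powers, and is a root of unity of order at most $4^m$.

Since $m$ does not depend on $g$, the eigenvalues of all elements of $G$ lie in one finite set.

### Step 4. The group $G$ is finite

Conjugate $G$ into block upper triangular form with irreducible diagonal blocks. Let $\pi\colon G\to\mathrm{GL}_n(\mathbb C)$ be the homomorphism that keeps only the diagonal blocks. By Step 3, each block has finitely many traces, so $\pi(G)$ is finite by (B). By (J), there is a subgroup $H\le G$ of index $j\le25^{n^2}$ with $\pi(H)$ abelian.

We recall Schreier's argument that $H\cap B_{2j}$ generates $H$. The graph of right cosets of $H$ is connected and has $j$ vertices, so every coset meets $B_{j-1}$. Given $h=s_1\cdots s_p\in H$ with $s_i\in B_1$, choose $u_i\in B_{j-1}\cap Hs_1\cdots s_i$, with $u_0=u_p=1$. Then $h$ is the product of the elements $u_{i-1}s_iu_i^{-1}\in H\cap B_{2j}$.

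Let $a,b\in H\cap B_{2j}$. The commutator $[a,b]$ is unipotent, because $\pi([a,b])=1$. It has finite order, because its length is at most $8j\le 8\cdot25^{n^2}\le\ell$. Hence $[a,b]=1$. So $H$ is generated by finitely many commuting elements of finite order. Therefore $H$ is finite, and so is $G$. $\qquad\blacksquare$

## 3. Proof of Theorem 2

This section is independent of Section 2. As in [W, §3], we combine unitarity of all Galois conjugates with Kronecker's argument, but we work directly with $2\times2$ matrices.

Divide each $s\in S$ by a square root of its determinant. This multiplies every word by a scalar from a fixed finite group, so we may assume $S\subset\mathrm{SL}_2(\mathbb C)$. Every element of $B_4\setminus\{1\}$ then has trace in $[-2,2)$. If $G$ is abelian, it is finite. Otherwise choose $a,b\in S$ that do not commute.

**The group is conjugate into $\mathrm{SU}(2)$.** Conjugate so that $a=\operatorname{diag}(\lambda,\bar\lambda)$, where $\lambda\notin\mathbb R$. For $g\in B_3$, put $\delta=g_{11}-\overline{g_{22}}$. Then $\operatorname{Im}\delta=\operatorname{Im}\operatorname{tr}g=0$ and $\operatorname{Im}(\lambda\delta)=\operatorname{Im}\operatorname{tr}(ag)=0$. So $\delta=0$, that is,
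$$
g_{22}=\overline{g_{11}}\qquad(g\in B_3).\tag{2}
$$
Direct multiplication gives
$$
\operatorname{tr}[a,b]=2+|\lambda-\bar\lambda|^2\,b_{12}b_{21},
$$
so $b_{12}b_{21}$ is real and negative. After conjugating by a diagonal matrix, which preserves (2), we may assume $b_{12}=-b_{21}>0$. For $s\in S$, applying (2) to $b$, $s$ and $bs$ gives $s_{22}=\overline{s_{11}}$ and $s_{12}=-\overline{s_{21}}$. Hence $G\subset\mathrm{SU}(2)$. Being nonabelian and unitary, $G$ is irreducible.

The same argument applies to the image of $S$ under any automorphism of $\mathbb C$. So every such automorphism sends each eigenvalue occurring in $G$ to a number of modulus $1$.

**Only finitely many eigenvalues occur.** Write $S=\{s_1,\dots,s_r\}$. Let $R$ be the ring generated by the algebraic integers $\operatorname{tr}s$ and $\operatorname{tr}(st)$, for $s,t\in S$. The Cayley–Hamilton theorem and its polarization give
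$$
s^{-1}=\operatorname{tr}(s)-s,\qquad s^2=\operatorname{tr}(s)s-1,
$$
$$
st+ts=\operatorname{tr}(s)t+\operatorname{tr}(t)s+\operatorname{tr}(st)-\operatorname{tr}(s)\operatorname{tr}(t).
$$
These identities remove inverses, reorder letters and remove repetitions, modulo shorter words. So the $R$-span $\Lambda$ of $G$ is spanned over $R$ by the $2^r$ products $s_{i_1}\cdots s_{i_k}$ with $i_1<\dots<i_k$. Thus $\Lambda$ is a free $\mathbb Z$-module of some finite rank $D$.

Each $g\in G$ acts on $\Lambda$ by multiplication, and so satisfies a monic integer polynomial of degree $D$. Its eigenvalues are therefore algebraic integers of degree at most $D$, all of whose conjugates have modulus $1$. Their minimal polynomials have bounded coefficients, so there are finitely many such numbers. By (B), $G$ is finite.

**Sharpness.** Let $S$ consist of
$$
a=\begin{pmatrix}e^{2\pi i/5}&0\\0&1\end{pmatrix},\qquad
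b=\begin{pmatrix}e^{2\pi i/7}&1\\0&1\end{pmatrix}.
$$
In a nonempty reduced word of length at most $3$, the exponent sums of $a$ and $b$ lie in $[-3,3]$ and are not both zero. Its eigenvalues are therefore $1$ and a root of unity other than $1$, so it has finite order. But $[a,b]$ is a nontrivial unipotent matrix, so $G$ is infinite. $\qquad\blacksquare$

## Appendix. The classical proof of (J)

This is the argument of Bieberbach and Frobenius, with the operator norm as in [M]. By averaging an inner product, we may assume that the finite group $Q$ is unitary. Put $U=\{a\in Q:\|a-1\|<1/2\}$.

Suppose that some $a,b\in U$ do not commute, and choose such a pair with $\|b-1\|$ minimal. We have
$$
\|[a,b]-1\|=\|(a-1)(b-1)-(b-1)(a-1)\|<\|b-1\|.
$$
So $a$ commutes with $[a,b]$, and hence with $bab^{-1}$. For each eigenspace $W$ of $a$, the space $bW$ is then $a$-invariant, and is the sum of its intersections with the eigenspaces $W'$ of $a$. If $W'\ne W$, a unit vector $v\in W$ with $bv\in W'$ would satisfy $\|bv-v\|=\sqrt2$, which is impossible. So $bW=W$ for every $W$. Thus $b$ commutes with $a$, a contradiction.

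Hence $A=\langle U\rangle$ is abelian. Representatives of distinct cosets of $A$ are at distance at least $1/2$. The open balls of radius $1/4$ around them are disjoint, and lie in the ball of radius $5/4$ around $0$ in $M_n(\mathbb C)\cong\mathbb R^{2n^2}$. Comparing volumes gives $[Q:A]\le5^{2n^2}$. $\qquad\blacksquare$

## References

[BB] O. Becker and E. Breuillard, *Uniform spectral gaps, non-abelian Littlewood–Offord and anti-concentration for random walks*, arXiv:2512.15364.

[BC] L. Bartholdi and Y. de Cornulier, *Infinite groups with large balls of torsion elements and small entropy*, Arch. Math. 87 (2006); arXiv:math/0510141.

[BDH] J. Bajpai, D. Dona and H. A. Helfgott, *Growth estimates and diameter bounds for untwisted classical groups*, arXiv:2110.02942.

[B] E. Breuillard, *A height gap theorem for finite subsets of $\mathrm{GL}_d(\overline{\mathbb Q})$ and nonamenable subgroups*, Ann. of Math. 174 (2011); arXiv:0804.1391.

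[BS] F. Beukers and C. J. Smyth, *Cyclotomic points on curves*, in Number Theory for the Millennium I, A K Peters, 2002.

[CHL] L. Chen, S. Hurtado and H. Lee, *A height gap in $\mathrm{GL}_d(\overline{\mathbb Q})$ and almost laws*, Groups Geom. Dyn. 19 (2025), 899–912.

[EMO] A. Eskin, S. Mozes and H. Oh, *On uniform exponential growth for linear groups*, Invent. Math. 160 (2005), 1–30.

[H] E. Hrushovski, *The Manin–Mumford conjecture and the model theory of difference fields*, Ann. Pure Appl. Logic 112 (2001), 43–115.

[L] S. Lang, *Division points on curves*, Ann. Mat. Pura Appl. 70 (1965), 229–234.

[M] P. Müller, *A note about Jordan's bound on the size of finite linear groups*, arXiv:2603.15813.

[W] J. P. Whang, *Short words of infinite order*, arXiv:2309.04083.
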